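\documentclass{article}

\usepackage{amssymb,amsmath}

\newcommand{\nat}{{\mathbb N}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\Ub}{{\bf U_b}(rG)}
\newcommand{\Meas}{{\bf M}(rG)}
\newcommand{\SG}{\overline{rG}}
\newcommand{\Nb}{{\cal N}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\UU}{{\cal U}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\clorb}[1]{\overline{{\rm orb}(#1)}}
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Disjoint ideals in the uniform compactification\\ of a topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform compactification (greatest ambit) of a topological group has one minimal
left ideal if the group is precompact, and infinitely many otherwise.
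It was an open problem whether there must be two.
It follows that a group fails to be precompact exactly when every finite union of
minimal flows of bounded right uniformly continuous functions lies in an ambit,
and that every non-trivial extremely amenable group has at least $2^\cont$
fixed points in its greatest ambit.
\end{abstract}


\section{Overview}
    \label{section:overview}

Let $\SG$ be the uniform compactification of a topological group $G$ with its right
uniformity, also called the LUC-compactification or the greatest ambit.
It is a compact right topological semigroup, and each of its minimal left ideals is a
copy of the universal minimal flow of $G$.
If $G$ is precompact then $\SG$ is a compact group and has no proper left ideals.

In the opposite direction, $\SG$ is known to have many disjoint closed left ideals
when $G$ is locally compact and not compact, and when $G$ is separable and not precompact;
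see the account in~\cite[sec.~5]{Schneider}.
Pachl~\cite{Pachl2009}, building on the factorization theorems of Neufang~\cite{Neufang}
and of Ferri and Neufang~\cite{FN}, isolated a property that covers these cases.
He called $G$ {\em ambitable\/} if a single ambit of functions can accommodate any given
bounded uniformly equicontinuous set.
For such groups he determined the topological centres of $\SG$ and of LUC$(G)^\ast$,
and for them $\SG$ has a continuum of disjoint closed left
ideals~\cite[Lemma~5.3]{Schneider}.
He proved that locally $\aleph_n$-bounded groups are ambitable unless they are precompact,
and asked whether this dichotomy holds for all groups.
Further cases are treated in~\cite[Th.~3.35]{Pachl2013} and~\cite{Pachl2026},
but the question is open.

Even its simplest instance has been open.
A precompact group is not ambitable because none of its ambits contains both constant
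functions $0$ and $1$ (\cite{Pachl2009}, Th.~2.2).
An ambit containing both exists if and only if $\SG$ has two disjoint closed left ideals.
Whether this happens for every group that is not precompact is recorded as an open problem
in~\cite[after Lemma~5.3]{Schneider}.
We solve that problem.

\begin{theorem}
    \label{theorem:main}
Let $G$ be any topological group that is not precompact.
\begin{enumerate}
\item
$\SG$ has infinitely many minimal left ideals.
\item
The closure of their union contains a copy of $\beta\nat$.
\end{enumerate}
\end{theorem}

The construction in~\cite[Lemma~4.1]{Pachl2009} lists the finite subsets of a dense
set and moves them apart one by one.
It needs as many well separated positions as there are sets on the list.
In the groups that it leaves untreated, the covering numbers keep growing as the scale
shrinks, and there are not enough positions.
We keep the transfinite recursion, but at each step we move all $k$-element subsets of $G$
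by means of one finite set of translations.
Such sets of translations are obtained from minimal subsets of the Roelcke compactification,
where inversion exchanges left and right.
A minimal choice of a cardinal keeps the recursion going at limit stages,
and an argument with dense open sets shows that it accounts for all finite sets.

This paper does not settle the full question of Pachl, nor his two questions
on topological centres.
Section~\ref{section:consequences} gives the consequences of Theorem~\ref{theorem:main}
for ambits, invariant means and centres.


\section{Basic definitions}
    \label{section:definitions}

Throughout, $G$ is a Hausdorff topological group with identity $e$, and $\Nb$ is
the set of symmetric open neighbourhoods of $e$.
We write $\cont=2^{\aleph_0}$.
For $V\in\Nb$, two sets $A,B\subseteq G$ are {\em $V$-separated\/} if $VA\cap B=\emptyset$.
This relation is symmetric.

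The space $\Ub$ of bounded right uniformly continuous real functions on $G$ is identified
with the space of continuous real functions on $\SG$.
The closure of $A\subseteq G$ in $\SG$ is $\overline{A}$.
Two subsets of $G$ have disjoint closures in $\SG$ iff they are $V$-separated for some $V$.
The closed left ideals of $\SG$ are the non-empty closed sets invariant under left
translations by elements of $G$, and the minimal left ideals are the minimal such sets.

We use three elementary facts about a group acting by homeomorphisms on a compact
space~\cite{deVries}.
Every non-empty closed invariant set contains a minimal one.
A minimal set is either contained in a given closed invariant set or disjoint from it.
A minimal set is covered by finitely many translates of any of its non-empty
relatively open subsets.

A set $A\subseteq G$ is {\em thick\/} if for every finite $F\subseteq G$ there is $x\in G$
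with $Fx\subseteq A$.
It is {\em piecewise syndetic\/} if $QA$ is thick for some finite $Q\subseteq G$.
Say that $G$ {\em splits\/} if for some $V\in\Nb$ there is an infinite sequence of
pairwise $V$-separated thick sets.

\begin{lemma}
    \label{lemma:thick}
Let $A\subseteq G$.
\begin{enumerate}
\item
If $A$ is thick then $\overline{A}$ contains a minimal left ideal.
If $A$ is piecewise syndetic then $\overline{A}$ meets one.
\item
If $G$ splits then $\SG$ has at least $2^\cont$ minimal left ideals.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.}
1. If $A$ is thick then the sets $y^{-1}\overline{A}$, $y\in G$, have the finite
intersection property, and their intersection is a closed left ideal inside $\overline{A}$.
If $Q$ is finite and $\overline{QA}=Q\overline{A}$ contains a left ideal, then that ideal
meets $\overline{A}$.

2. Let $A_n$, $n\in\nat$, be pairwise $V$-separated and thick, and choose minimal left ideals
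$M_n\subseteq\overline{A_n}$.
For an ultrafilter $p$ on $\nat$, let $L_p$ be the intersection over $S\in p$ of the closures
of $\bigcup_{n\in S}M_n$.
Each $L_p$ is a closed left ideal.
The sets $\bigcup_{n\in S}A_n$ and $\bigcup_{n\notin S}A_n$ are $V$-separated,
so the $2^\cont$ ideals $L_p$ are pairwise disjoint.
\qed

The {\em Roelcke uniformity\/} on $G$ has a base consisting of the entourages
$\{(x,y) \mid y\in VxV\}$, $V\in\Nb$.
Let $R$ be its uniform compactification, the {\em Roelcke compactification\/} of $G$
\cite{RD,Uspenskij}.
Closure in $R$ is denoted $\cl$, and for $P\subseteq R$ we put $P_G=P\cap G$.
The following properties are standard.
\begin{itemize}
\item
$G$ is a dense subspace of $R$.
For $A,B\subseteq G$ we have $\cl A\cap\cl B=\emptyset$ iff $VAV\cap B=\emptyset$ for some
$V\in\Nb$.
\item
Left translations, right translations and inversion extend to homeomorphisms of $R$.
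\item
The identity map of $G$ extends to a continuous surjection $\pi:\SG\to R$
that commutes with left translations.
\end{itemize}
A {\em minimal left set\/} is a subset of $R$ that is minimal among the non-empty closed
sets invariant under left translations.
{\em Minimal right sets\/} are defined in the same way with right translations.
Inversion maps the sets of each kind onto those of the other kind.

\begin{lemma}
    \label{lemma:roelcke}
Let $A\subseteq G$, and let $P\subseteq R$ be open.
\begin{enumerate}
\item
    \label{roelcke:grow}
If $\cl A\subseteq P$ then $\cl(VAV)\subseteq P$ for some $V\in\Nb$.
\item
    \label{roelcke:nbhd}
For any $V,U\in\Nb$ there is an open set $O\supseteq\cl A$ such that $O_G\subseteq VAU$.
\item
    \label{roelcke:thick}
If $P$ contains a minimal left set then $P_G$ is thick.
If $P$ meets a minimal left set then $P_G$ is piecewise syndetic.
\item
    \label{roelcke:count}
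$\SG$ has at least as many minimal left ideals as $R$ has minimal right sets.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.}
1. Take an open $O$ with $\cl A\subseteq O\subseteq\cl O\subseteq P$.
The sets $A$ and $G\setminus O$ have disjoint closures, hence $VAV\subseteq O$ for some $V$.

2. Take $O=R\setminus\cl(G\setminus VAU)$.

3. Let $M\subseteq P$ be a minimal left set and $F\subseteq G$ a finite set.
The open set $\bigcap_{y\in F}y^{-1}P$ contains $M$, and so it contains some $x\in G$.
Then $Fx\subseteq P_G$.
If $P$ only meets $M$, apply this to $QP$, where $Q$ is finite and $M\subseteq QP$.

4. The sets $\pi^{-1}(K^{-1})$, where $K$ ranges over the minimal right sets,
are pairwise disjoint closed left ideals.
\qed


\section{A cardinal function}
    \label{section:cardinal}

In this section and the next one, $G$ is not precompact.
We need one known theorem, due to Uspenskij~\cite[p.~338]{Uspenskij} and
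Solecki~\cite{Solecki} (for a proof see also~\cite[Th.~3.3]{Pachl2009}):
{\em A topological group $G$ is precompact if for every neighbourhood $V$ of $e$ there are
finite sets $Q_1,Q_2$ such that $G=Q_1VQ_2$.}

Let $I$ be the closure in $R$ of the union of all minimal right sets.
A left translate of a minimal right set is again a minimal right set.
Therefore $I$ is invariant under both left and right translations.
Call a set $Y\subseteq G$ {\em negligible\/} if $I\cap\cl Y=\emptyset$.

\begin{lemma}
    \label{lemma:negligible}
\begin{enumerate}
\item
Subsets, finite unions, left translates and right translates of negligible sets
are negligible.
\item
    \label{negligible:grow}
If $Y$ is negligible then so is $VYV$ for some $V\in\Nb$.
\item
    \label{negligible:nbhd}
Some $V\in\Nb$ is negligible.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.}
Part 1 is immediate, and part 2 is Lemma~\ref{lemma:roelcke}(\ref{roelcke:grow})
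with $P=R\setminus I$.
For part 3 it is now enough to show that $e\notin I$.

Suppose that $e\in I$, and take any $V\in\Nb$.
There is an open $P\subseteq R$ with $e\in P_G\subseteq V$, and $P$ meets a minimal right set.
Apply Lemma~\ref{lemma:roelcke}(\ref{roelcke:thick}) to $P^{-1}$ and invert.
This gives a finite $Q$ such that each finite $F\subseteq G$ has a left translate
$yF\subseteq VQ$.

Put $N=\bigcup_{q\in Q}q^{-1}V^2q$, and consider finite sets $F$ such that $x^{-1}x'\notin N$
for distinct $x,x'\in F$.
No two points of $yF$ lie in the same set $Vq$, so $|F|\leq|Q|$.
For such a set $F$ of the largest size we have $G=FN\subseteq FQ^{-1}V^2Q$.
As $V$ was arbitrary, $G$ is precompact by the theorem quoted above, a contradiction.
\qed

A family $\YY$ of subsets of $G$ is {\em $V$-negligible\/} if $VY$ is negligible for every
$Y\in\YY$.
It is {\em uniformly negligible\/} if it is $V$-negligible for some $V\in\Nb$.
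Define
\[
\lambda=\min\left\{\,|\YY| \;\middle|\;
\begin{array}{l}
\YY \text{ is uniformly negligible and}\\
\cl\left(\bigcup\YY\right) \text{ contains a minimal right set}
\end{array}\right\} .
\]
The minimum is over a non-empty class, because the family of all singletons is uniformly
negligible by Lemma~\ref{lemma:negligible}.
Since finite unions of negligible sets are negligible, $\lambda$ is infinite.

Call a set $Y\subseteq G$ {\em avoidable\/} if for every integer $k\geq 1$ there is a
finite set $E\subseteq G$ with this property:
For every $F\subseteq G$ with $|F|\leq k$ there is $x\in E$ such that $Fx\cap Y=\emptyset$.
What matters here is that $E$ does not depend on $F$.

\begin{lemma}
    \label{lemma:avoid}
If $Y\subseteq G$ is not avoidable then there is a finite $Q\subseteq G$ such that
$\cl(YQ)$ contains a minimal right set.
\end{lemma}

\noindent
{\bf Proof.}
Let $k$ be an integer for which no set $E$ has the required property.
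Let $G$ act on $R^k$ by right translation in all coordinates, and define the closed sets
\[
C_i=\{\,\xi\in R^k \mid \xi_i\in\cl Y\,\}, \qquad C=C_1\cup\dots\cup C_k \;.
\]
For every finite $E\subseteq G$ there are $y_1,\dots,y_k\in G$ such that
$(y_1x,\dots,y_kx)\in C$ for all $x\in E$.
By compactness, the closed invariant set $\bigcap_{x\in G}Cx^{-1}$ is not empty.
Let $Z$ be a minimal set in it.

As $Z\subseteq C$, one of the closed sets $Z\cap C_i$ has non-empty interior in $Z$.
Hence $Z\subseteq C_iQ$ for some finite $Q$.
The projection of $Z$ to the $i$-th coordinate is a minimal right set, and it is contained in
$(\cl Y)Q=\cl(YQ)$.
\qed

\begin{corollary}
    \label{corollary:avoid}
If $W\in\Nb$ and $\YY$ is a $W^2$-negligible family with $|\YY|<\lambda$,
then the set $W\bigcup\YY$ is avoidable.
\end{corollary}

\noindent
{\bf Proof.}
For any finite $Q$, the family $\{WYq \mid Y\in\YY,\, q\in Q\}$ is $W$-negligible and has
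fewer than $\lambda$ members.
By the definition of $\lambda$, the closure of its union contains no minimal right set.
Apply Lemma~\ref{lemma:avoid}.
\qed


\section{Sufficient conditions}
    \label{section:conditions}

We first give a condition under which $G$ splits.
Then we show that the condition can fail only if there are infinitely many minimal right sets.
The recursion in the first lemma is modelled on~\cite[Lemma~4.1]{Pachl2009}.

\begin{lemma}
    \label{lemma:split}
Suppose that there is a uniformly negligible family $\YY$ such that $|\YY|\leq\lambda$ and
$\bigcup\YY$ is piecewise syndetic.
Then $G$ splits.
\end{lemma}

\noindent
{\bf Proof.}
Let $\YY$ be $V$-negligible, and let $Q$ be a finite set such that $Q\bigcup\YY$ is thick.
With $V'=\bigcap_{q\in Q}qVq^{-1}$ we have $V'qY\subseteq qVY$ for $q\in Q$.
Thus the family $\{qY \mid q\in Q,\, Y\in\YY\}$ is $V'$-negligible, and we may assume that
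$\bigcup\YY$ is itself thick.
Fix $W\in\Nb$ such that $\YY$ is $W^2$-negligible.

Let $(\YY_\alpha,k_\alpha,n_\alpha)$, $\alpha<\lambda$, be a list, possibly with repetitions,
of all triples that consist of a finite subfamily of $\YY$ and two positive integers.
Put $C_\alpha=\bigcup\YY_\alpha$.
We choose finite sets $E_\alpha\subseteq G$ by recursion.
Once $E_\beta$ is chosen for all $\beta<\alpha$, put
\[
N_\alpha=\bigcup_{\beta<\alpha}C_\beta E_\beta \;.
\]
This is the union of fewer than $\lambda$ sets of the form $Yx$ with $Y\in\YY$ and $x\in G$,
and these sets form a $W^2$-negligible family.
By Corollary~\ref{corollary:avoid}, $WN_\alpha$ is avoidable.
So there is a finite set $E_\alpha$ such that
\begin{equation}
    \label{eq:move}
\text{if } |F|\leq k_\alpha \text{ then } Fx\cap WN_\alpha=\emptyset
\text{ for some } x\in E_\alpha \;.
\end{equation}

Now define
\[
D_\alpha=C_\alpha E_\alpha\setminus WN_\alpha \;, \qquad
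A_n=\bigcup\,\{\,D_\alpha \mid n_\alpha=n\,\} \;.
\]
If $\beta<\alpha$ then $D_\beta\subseteq N_\alpha$, so $D_\beta$ and $D_\alpha$ are
$W$-separated.
Hence the sets $A_n$ are pairwise $W$-separated.

To see that $A_n$ is thick, take a non-empty finite $F\subseteq G$.
There is $z\in G$ such that $Fz\subseteq\bigcup\YY$.
Hence there is $\alpha<\lambda$ with $Fz\subseteq C_\alpha$, $k_\alpha=|F|$ and $n_\alpha=n$.
By~(\ref{eq:move}) applied to $Fz$, there is $x\in E_\alpha$ for which
$Fzx\subseteq D_\alpha\subseteq A_n$.
\qed

\begin{corollary}
    \label{corollary:symmetric}
If $G$ does not split then $I=I^{-1}$.
In that case $P_G$ is piecewise syndetic for every open $P\subseteq R$ that meets $I$.
\end{corollary}

\noindent
{\bf Proof.}
Suppose that a minimal left set $M$ is not contained in $I$.
Then $M\cap I=\emptyset$, because $I$ is closed and left invariant.
Choose an open $O\supseteq M$ with $I\cap\cl O=\emptyset$.
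The set $O_G$ is negligible, and it is thick by
Lemma~\ref{lemma:roelcke}(\ref{roelcke:thick}).
The family $\{O_G\}$ is uniformly negligible by
Lemma~\ref{lemma:negligible}(\ref{negligible:grow}), so $G$ splits by Lemma~\ref{lemma:split}.

Thus if $G$ does not split then $I$ contains all minimal left sets.
The closure of their union is $I^{-1}$, so $I^{-1}\subseteq I$, and equality follows
by inversion.
An open set that meets $I$ therefore meets a minimal left set,
and Lemma~\ref{lemma:roelcke}(\ref{roelcke:thick}) applies.
\qed

The definition of $\lambda$ provides a union that is large with respect to minimal right sets,
whereas Lemma~\ref{lemma:split} asks for one that contains translates of finite sets.
The next lemma connects the two.

\begin{lemma}
    \label{lemma:dense}
Let $X_\alpha\subseteq G$ and $U_\alpha\in\Nb$ for $\alpha<\lambda$, let $V\in\Nb$,
and put $X=\bigcup_{\alpha<\lambda}X_\alpha$.
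There is $\UU\subseteq\Nb$ with $|\UU|\leq\lambda$ such that the set
\[
T=\bigcup_{\alpha<\lambda}X_\alpha U_\alpha \;\cup\; \bigcup_{U\in\UU}(G\setminus XU)
\]
has this property:
For every finite $F\subseteq G$ there is $u\in V$ with $Fu\subseteq T$.
\end{lemma}

\noindent
{\bf Proof.}
Choose $\UU\subseteq\Nb$ of cardinality at most $\lambda$ that contains $V$ and all $U_\alpha$,
is closed under finite intersections,
and contains with every $U$ some $U'$ such that $U'U'\subseteq U$.
For $A\subseteq G$ put
\[
A^\circ=\{\,a\in G \mid aU\subseteq A \text{ for some } U\in\UU\,\} \;.
\]
If $aU\subseteq A$ and $U'U'\subseteq U$ with $U'\in\UU$, then $aU'\subseteq A^\circ$.
It follows that $A\mapsto A^\circ$ is the interior operator of a topology on $G$.
In the rest of this proof, {\em open\/} and {\em dense\/} refer to that topology.
It need not be a group topology, but left translations are homeomorphisms of it.

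Let $O=\left(\bigcup_\alpha X_\alpha U_\alpha\right)^\circ$ and $O'=(G\setminus O)^\circ$.
Then $X\subseteq O\subseteq T$.
If $a\in O'$ then $aU\cap X=\emptyset$ for some $U\in\UU$, that is, $a\notin XU$.
Hence $O'\subseteq T$ as well.
The set $O\cup O'$ is open and dense, and so is the finite intersection
$\bigcap_{y\in F}y^{-1}(O\cup O')$.
This intersection meets the non-empty open set $V^\circ$, and any common point $u$ is as
required.
\qed

Say that a point $\eta\in R$ is {\em $W$-separated\/} from a set $K\subseteq R$ if there are
open sets $O\supseteq K$ and $O'\ni\eta$ in $R$ such that $O_G$ and $O'_G$ are $W$-separated.
In that case $O\cap O'=\emptyset$ because $G$ is dense, and so $\eta\notin K$.

\begin{lemma}
    \label{lemma:key}
If $G$ does not split then there are a minimal right set $K$ and $W\in\Nb$ such that
every open set $P\subseteq R$ that meets $K$ contains a point of $I$ that is $W$-separated
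from $K$.
\end{lemma}

\noindent
{\bf Proof.}
By the definition of $\lambda$, there are a uniformly negligible family
$\{Y_\alpha \mid \alpha<\lambda\}$ with union $Y$ and a minimal right set $K\subseteq\cl Y$.
Choose $W\in\Nb$ such that every $W^5Y_\alpha$ is negligible.
By Lemma~\ref{lemma:negligible}(\ref{negligible:grow}) there are $U_\alpha\in\Nb$ such that
\begin{equation}
    \label{eq:bricks}
W^5Y_\alpha U_\alpha \text{ is negligible for every } \alpha<\lambda \;.
\end{equation}
For $U\in\Nb$ put $Z_U=G\setminus W^4YU$.

{\em Step 1: Every point of $\cl(WZ_U)$ is $W$-separated from $K$.}
Take $U'\in\Nb$ with $U'U'\subseteq U$.
By Lemma~\ref{lemma:roelcke}(\ref{roelcke:nbhd}) there are open sets
$O\supseteq\cl Y\supseteq K$ and $O'\supseteq\cl(WZ_U)$ such that
$O_G\subseteq WYU'$ and $O'_G\subseteq W^2Z_UU'$.
If $WO_G$ met $O'_G$, then $Z_U$ would meet $W^4YU'U'\subseteq W^4YU$, which is impossible.

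\medskip
Now let $P$ be an open set that meets $K$.
Choose an open set $P'$ that meets $K$ and satisfies $\cl P'\subseteq P$.
By Lemma~\ref{lemma:roelcke}(\ref{roelcke:grow}) there is $V\in\Nb$ such that $V\subseteq W$
and $\cl(VP'_GV)\subseteq P$.
Put $A=P'_GV$.
Lemma~\ref{lemma:dense} with $X_\alpha=W^4Y_\alpha$ yields a set $\UU\subseteq\Nb$ of
cardinality at most $\lambda$ and the set
\[
T=\bigcup_{\alpha<\lambda}W^4Y_\alpha U_\alpha\;\cup\;\bigcup_{U\in\UU}Z_U \;.
\]

{\em Step 2: $A\cap T$ is piecewise syndetic.}
Since $P'$ meets $I$, by Corollary~\ref{corollary:symmetric} there is a finite $Q$ such that
$QP'_G$ is thick.
Given a finite $F\subseteq G$, choose $x\in G$ with $Fx\subseteq QP'_G$,
and then $u\in V$ with $Q^{-1}Fxu\subseteq T$.
For each $y\in F$ there is $q\in Q$ such that $q^{-1}yx\in P'_G$, and then
$q^{-1}yxu\in A\cap T$.
Thus $Fxu\subseteq Q(A\cap T)$.

\medskip
{\em Step 3.}
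The family
\[
\{\,W^4Y_\alpha U_\alpha \mid \alpha<\lambda\,\}\;\cup\;\{\,A\cap Z_U \mid U\in\UU\,\}
\]
has at most $\lambda$ members, and its union contains $A\cap T$.
As $G$ does not split, Step~2 and Lemma~\ref{lemma:split} show that this family is not
$V$-negligible.
Its first part is $V$-negligible by~(\ref{eq:bricks}).
Hence there are $U\in\UU$ and a point
\[
\eta\in I\cap\cl\bigl(V(A\cap Z_U)\bigr) \;.
\]
We have $\eta\in\cl(VA)\subseteq P$.
We also have $\eta\in\cl(WZ_U)$, so $\eta$ is $W$-separated from $K$ by Step~1.
\qed

\begin{theorem}
    \label{theorem:dichotomy}
Let $G$ be a topological group that is not precompact.
\begin{enumerate}
\item
$G$ splits or $R$ has infinitely many minimal right sets.
\item
For some $W\in\Nb$ there is an infinite sequence of pairwise $W$-separated piecewise
syndetic subsets of $G$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Proof.}
Both statements hold if $G$ splits.
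Assume that it does not, and let $K$ and $W$ be as in Lemma~\ref{lemma:key}.

1. If there were only finitely many minimal right sets then $I$ would be their union,
and $I\setminus K$ would be closed.
The open set $P=R\setminus(I\setminus K)$ would then contain $K$ and no other point of $I$,
contrary to Lemma~\ref{lemma:key}.

2. We construct open sets $O_n\supseteq K$ and $P_n$ in $R$, starting with $O_0=R$.
Given $O_n$, Lemma~\ref{lemma:key} provides a point $\eta_n\in I\cap O_n$ that is
$W$-separated from $K$.
Choose open sets $P_n\ni\eta_n$ and $O_{n+1}\supseteq K$, both contained in $O_n$,
whose intersections with $G$ are $W$-separated.
For $m>n$ we have $P_m\subseteq O_{n+1}$.
Therefore the sets $P_n\cap G$ are pairwise $W$-separated.
They are piecewise syndetic by Corollary~\ref{corollary:symmetric}.
\qed

\noindent
{\bf Proof of Theorem~\ref{theorem:main}.}
Part 1 follows from Theorem~\ref{theorem:dichotomy}(1), by Lemma~\ref{lemma:thick}(2) in the
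first case and by Lemma~\ref{lemma:roelcke}(\ref{roelcke:count}) in the second.

For part 2, let $A_n$, $n\in\nat$, be the sets in Theorem~\ref{theorem:dichotomy}(2).
By Lemma~\ref{lemma:thick}(1), each $\overline{A_n}$ contains a point $\nu_n$ of a minimal left
ideal.
For every $S\subseteq\nat$ the sets $\{\nu_n \mid n\in S\}$ and $\{\nu_n \mid n\notin S\}$
have disjoint closures.
So the map $n\mapsto\nu_n$ extends to an embedding of $\beta\nat$ in $\SG$.
\qed


\section{Ambits, means and topological centres}
    \label{section:consequences}

For $f\in\Ub$, let $\clorb{f}$ be the closure of the set of right translates of $f$
in the topology of pointwise convergence on $G$.
These are the ambits that appear in the definition of ambitable groups.
For $\nu\in\SG$ define the function $\nu\bullet f$ on $G$ by $(\nu\bullet f)(x)=f(x\nu)$.
The map $\nu\mapsto\nu\bullet f$ is continuous from $\SG$ onto $\clorb{f}$
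(\cite{Pachl2009}, Lemma~5.1).
A function $h\in\Ub$ is {\em minimal\/} if $\clorb{h}$ is a minimal flow,
that is, if $\clorb{h'}=\clorb{h}$ for all $h'\in\clorb{h}$.

The first corollary is the dichotomy of Pachl for finite unions of minimal flows.
It shows that the obstruction to ambitability found in~\cite[Th.~2.2]{Pachl2009} occurs
in precompact groups only.

\begin{corollary}
    \label{corollary:ambits}
These properties of a topological group $G$ are equivalent:
\begin{description}
\item[{\it (i)}]
$G$ is not precompact;
\item[{\it (ii)}]
for any minimal functions $h_1,\dots,h_n\in\Ub$ there is $f\in\Ub$ such that
$\clorb{h_1}\cup\dots\cup\clorb{h_n}\subseteq\clorb{f}$;
\item[{\it (iii)}]
there is $f\in\Ub$ such that $\clorb{f}$ contains the constants $0$ and $1$;
\item[{\it (iv)}]
$\SG$ has two disjoint closed left ideals.
\end{description}
\end{corollary}

\noindent
{\bf Proof.}
(i) $\Rightarrow$ (ii).
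By Theorem~\ref{theorem:main} there are disjoint minimal left ideals $M_1,\dots,M_n$.
By the Tietze theorem, some continuous function $f$ on $\SG$ agrees with $h_i$ on $M_i$
for each $i$.
For $\nu\in M_i$ we have $G\nu\subseteq M_i$, hence $\nu\bullet f=\nu\bullet h_i$.
Thus $\clorb{f}$ meets the minimal flow $\clorb{h_i}$, and therefore contains it.

(ii) $\Rightarrow$ (iii) because constant functions are minimal.

(iii) $\Rightarrow$ (iv).
Take the ideals $\{\nu \mid \nu\bullet f=0\}$ and $\{\nu \mid \nu\bullet f=1\}$.

(iv) $\Rightarrow$ (i) because $\SG$ is a group when $G$ is precompact.
\qed

The group $G$ is {\em extremely amenable\/} if each of its continuous actions on a non-empty
compact space has a fixed point, and {\em amenable\/} if each such action has an invariant
Radon probability measure.

\begin{corollary}
    \label{corollary:fixed}
A non-trivial extremely amenable group has at least $2^\cont$ fixed points in $\SG$.
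\end{corollary}

\noindent
{\bf Proof.}
The group is not precompact, since a non-trivial precompact group acts on its compact
completion without fixed points.
The minimal left ideals of $\SG$ are the singletons of the fixed points,
and the fixed points form a closed set.
Apply Theorem~\ref{theorem:main}(2).
\qed

The bound cannot be raised, as $|\SG|\leq 2^\cont$ when $G$ is separable.

If $G$ is amenable then each minimal left ideal supports a left invariant mean on $\Ub$.
Thus an amenable group that is not precompact has infinitely many invariant means with
pairwise disjoint supports.
In particular it is not uniquely amenable, which is the answer to Question~3.5 of
Megrelishvili, Pestov and Uspenskij~\cite{MPU}.
They proved this for $\aleph_0$-bounded groups, and Pachl~\cite[Cor.~5.5]{Pachl2009}
for ambitable groups.

Finally, let $\Meas$ be the dual of $\Ub$ with the convolution $\star$.
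For $\nu\in\SG$ we have $\mu\star\nu(f)=\mu(\nu\bullet f)$.
The {\em topological centre\/} of $\Meas$ consists of those $\mu$ for which the map
$\nu\mapsto\mu\star\nu$ is weak$^\ast$ continuous on $\Meas$.

\begin{corollary}
    \label{corollary:centre}
Let $G$ be a topological group that is not precompact, and let $\mu\neq0$ be a positive
element of the topological centre of $\Meas$.
Then the set of right translates of $\mu$ is not relatively compact in the norm topology.
In particular, no right invariant mean belongs to the topological centre.
\end{corollary}

\noindent
{\bf Proof.}
Suppose that the norm closure $C$ of the set of right translates of $\mu$ is norm compact.
Then $C$ is weak$^\ast$ closed.
Since $G$ is dense in $\SG$ and $\mu$ is in the centre, $\mu\star\nu\in C$ for every
$\nu\in\SG$.
Choose points $\nu_n$ in distinct minimal left ideals $M_n$, $n\in\nat$.
If $f$ vanishes on $M_n$ then $\nu_n\bullet f=0$.
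Hence $\mu\star\nu_n$ is a positive measure of mass $\|\mu\|$ concentrated on $M_n$.
Any two of these measures are at distance $2\|\mu\|$, so $C$ is not norm compact.
\qed

When $G$ splits, the lower bound in Theorem~\ref{theorem:main}(1) improves to $2^\cont$.
By Theorem~\ref{theorem:dichotomy}, this is the case whenever the Roelcke compactification
has only finitely many minimal right sets.
The remaining case is a natural next test of the question of Pachl.

\begin{question}
Does every topological group that is not precompact split?
\end{question}


\end{document}
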